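\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{im}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}

\title{Semistable divisorial contractions by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hacking proved that the semistable divisorial contractions of 3-folds to a normal point of a fibre are given by an explicit list of weighted blowups. We give a simpler proof of his theorem, including the converse. The coordinates for the blowup are obtained from an elementary dimension count, which works for all indices at once.
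\end{abstract}

\section{Introduction}

Each step of the minimal model program for a 3-fold is a flip or a divisorial contraction. When the 3-fold is a semistable family of surfaces over a curve, the program can be run over the curve \cite[Chapter~7]{KM}. This is how one finds limits of families in the compact moduli spaces of surfaces \cite{KSB}, so it is useful to know the steps explicitly. Hacking \cite{H} determined the semistable divisorial contractions $\pi\colon\cY\to\cX$ whose exceptional divisor $E$ maps to a normal point of a fibre $X$. We give a new proof of his result.

As in \cite{H}, we first describe the induced contraction $Y_1\to X$ of surfaces, where $Y_1$ is the strict transform of $X$, and then lift coordinates from $X$ to $\cX$. The difficulty is to lift them without lowering their orders of vanishing. Our observation is that the curve $F=E\cap Y_1$ has opposite normal bundles in $E$ and in $Y_1$. Functions on $E$ with poles along $F$, and functions on $Y_1$ with zeros along $F$, therefore have their leading coefficients in the same spaces. Comparing dimensions forces the lifts to exist (Lemma~\ref{count}).

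This count replaces two parts of the original proof: the application of Kodaira vanishing, and the construction and study of a cyclic cover of $\cY$. A short induction then gives both the weighted blowup and the condition on the equation of $\cX$, in place of the comparison of valuations in \cite{H}. The converse is read off from the charts of the blowup. It needs neither the global connectedness lemma of \cite{H} nor inversion of adjunction for a nonnormal fibre. The background results that we quote are listed in Section~\ref{statement}. Some of them rest on vanishing theorems, but none is specific to divisorial contractions.

Semistable contractions are also a special case of the much longer classification of 3-fold divisorial contractions to points; see \cite{K1}, \cite{K2}, and \cite{Pae} for a recent account. Several of our subsidiary arguments have precedents. The result on surfaces is known (\cite{H}, and \cite{Pr} for Du Val singularities); we include a proof by reduction to $\bC^2$. The estimate of sections on $E$ by repeated restriction to $F$ is a classical hyperplane section argument. So is the induction, for which see Mori \cite{Mo} and Andreatta \cite{An}. Andreatta lifts weighted blowups from relatively ample Cartier divisors in dimension at least $4$, using the vanishing of first direct images. The rescaling in the converse is familiar from Pinkham's deformations of negative weight \cite{Pi}.

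\section{The Classification}\label{statement}

\begin{notn}
We work over $\bC$ and use the terminology of \cite{KM}. Let $0\in T$ be a smooth curve germ with parameter $t$. Flat families of surfaces over $T$ are written $\cX,\cY$, and their special fibres $X,Y$.

For coprime $a$ and $n$, put $N=\bZ^3+\bZ\frac1n(1,-1,a)$. Given $w_0\in N$ with positive entries, assign the weights $w=(w_0,1)$ to $x,y,z,t$. The weight $w(h)$ of a power series is the least weight of its monomials. Monomials invariant under the $\mu_n$-action $\frac1n(1,-1,a,0)$ have integer weight; let $J_d$ be the ideal generated by those of weight at least $d$. The \emph{weighted blowup} of $\cX\subset\frac1n(1,-1,a,0)$ is $\Proj\bigoplus_{d\ge0}J_d\cO_{\cX}$. It is the strict transform of $\cX$ under the toric blowup defined by $w\in N\oplus\bZ$.
\end{notn}

\begin{defn}
A family $\cX/T$ is \emph{semistable terminal} if $\cX$ is terminal and $(\cX,X)$ is dlt. A \emph{semistable divisorial contraction} is a projective birational morphism $\pi\colon\cY\to\cX$ of semistable terminal families over $T$ whose exceptional locus is a prime divisor $E$, with $-K_{\cY}$ relatively ample and $\rho(\cY/\cX)=1$.
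\end{defn}

We use the following standard facts. The numbers refer to \cite{KM}, and all boundaries are reduced.
\begin{enumerate}
\item[(F1)] Terminal 3-fold singularities are isolated (5.18). A klt surface germ is a quotient $\bC^2/\Gamma$, where $\Gamma\subset GL_2$ is finite and acts freely off the origin (4.18).
\item[(F2)] The components of the boundary of a dlt pair are normal. The pair is plt if and only if they are disjoint (5.51, 5.52).
\item[(F3)] Let $S$ be a normal Cartier divisor on a normal variety $V$ with $K_V$ $\bQ$-Cartier. Then $(V,S)$ is plt near $S$ if and only if $S$ is klt (5.50).
\item[(F4)] Let $q\colon V'\to V$ be a finite cover with $K_{V'}+B'=q^*(K_V+B)$. A divisor over $V'$ has discrepancy $>-1$ if and only if the corresponding divisor over $V$ does. In particular, one pair is plt if and only if the other is (5.20 and its proof).
\item[(F5)] Let $(S,C)$ be a plt surface pair. On the minimal resolution of a singular point of $S$ lying on $C$, the exceptional curves and the strict transform of $C$ form a chain (4.15).
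\end{enumerate}

We also need the list of possible special fibres.

\begin{thm}[{\cite[Proposition~3.10]{KSB}}]\label{ksb}
A quotient surface singularity with a $\bQ$-Gorenstein smoothing is either Du Val of type $D$ or $E$, or of the form $\frac1{kn^2}(1,kna-1)$ with $k,n\ge1$ and $(a,n)=1$.
\end{thm}

Smooth points and Du Val points of type $A$ are included as the case $n=1$. Here is the theorem to be proved.

\begin{thm}[Hacking]\label{main}
Let $\pi\colon\cY\to\cX/T$ be a semistable divisorial contraction which maps $E$ to a point $P\in X$, and suppose that $X$ is normal. Then, analytically near $P$ and over $T$,
$$\cX\cong\bigl(f(x,y,z)+tg(x,y,z,t)=0\bigr)\subset\tfrac1n(1,-1,a,0)$$
and $\pi$ is the weighted blowup with weights $w=(w_0,1)$. Here $(a,n)=1$, the function $f+tg$ is $\mu_n$-invariant, $w(tg)\ge w(f)$, and $n,f,w_0$ are as follows:
$$
\begin{array}{llll}
 & n & f & w_0\\ \hline
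(T) & \text{any} & xy-z^{kn} & \text{primitive in $N$, making $f$ homogeneous}\\
(D_m),\ m\ge4 & 1 & x^2+y^2z+z^{m-1} & (m-1,m-2,2)\\
(E_6) & 1 & x^2+y^3+z^4 & (6,4,3)\\
(E_7) & 1 & x^2+y^3+yz^3 & (9,6,4)\\
(E_8) & 1 & x^2+y^3+z^5 & (15,10,6).
\end{array}
$$

Conversely, take any such data for which the germ $P\in\cX$ is smooth away from $P$, and let $\pi\colon\cY\to\cX$ be the weighted blowup. Then $\cX/T$ and $\cY/T$ are semistable terminal, the exceptional locus is a prime divisor, and $-K_{\cY}$ is $\pi$-ample. So $\pi$ is a semistable divisorial contraction whenever $\rho(\cY/\cX)=1$, and this holds if $\cX$ is $\bQ$-factorial at $P$.
\end{thm}

\section{Proof of the Classification}

Until we come to the converse, $\pi$ is a contraction as in the first part of Theorem~\ref{main}. We shall not use the condition $\rho(\cY/\cX)=1$, so we may work over the analytic germ $P\in\cX$. Let $Y_1$ be the strict transform of $X$ and $F=E\cap Y_1$. Let $\tilde{\cX}\to\cX$ be the index one cover, with group $\mu_n$, and put $\tilde X=(t=0)\subset\tilde{\cX}$.

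\begin{prop}\label{setup}
\begin{enumerate}
\item We have $\dv t=Y_1+E$. Both $Y_1$ and $E$ are normal and $\bQ$-Cartier, and $-E$ is $\pi$-ample.
\item The set $F$ is a smooth irreducible curve, $E|_{Y_1}=F$ and $Y_1|_E=F$ as divisors, and $(Y_1,F)$ is plt.
\item The surface $X$ is klt, and $\tilde X\to X$ is its index one cover.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\cX$ is terminal, $K_{\cY}=\pi^*K_{\cX}+cE$ with $c>0$. Hence $-E$ is $\bQ$-Cartier and $\pi$-ample. The fibre $Y$ is reduced, so $\dv t=Y_1+E$. Normality is (F2).

(2) The set $F$ is the fibre of $Y_1\to X$ over $P$, so it is connected. It has pure dimension one because $E$ is $\bQ$-Cartier. At its generic points $\cY$ is smooth, so the dlt boundary $Y_1+E$ has normal crossings there. This gives the two equalities.

Take a log resolution of $(\cY,Y)$ whose exceptional divisors have discrepancy $>-1$ \cite[2.44]{KM}. The strict transforms of $E$ and $Y_1$ meet in a smooth curve with no component in the exceptional locus. Adjunction to the strict transform of $Y_1$ therefore shows that $(Y_1,F)$ is plt. By (F2), the connected curve $F$ is smooth and irreducible.

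(3) The pair $(\cX,X)$ is plt by (F2), so $X$ is klt by (F3). The cover is \'etale off $P$, so $(\tilde{\cX},\tilde X)$ is plt by (F4), and $\tilde X$ is normal. The group $\mu_n$ acts by a faithful character on a generator of $\omega_{\tilde{\cX}}$, and hence on the generator of $\omega_{\tilde X}$ given by adjunction. Thus $\tilde X$ is the index one cover of $X$.
\end{proof}

For a nonzero meromorphic $\mu_n$-semi-invariant $h$ on $\tilde{\cX}$, define the $\bQ$-Cartier divisor $\dv h=\frac1n\dv(h^n)$ on $\cY$, and let $\nu(h)$ be its coefficient along $E$. The other coefficients are integers, since the cover is \'etale off $P$. They are nonnegative exactly when $h$ is holomorphic, and then $\nu(h)\ge0$ too. In the same way, a semi-invariant on $\tilde X$ has a divisor on $Y_1$, whose coefficient along $F$ we call $\nu_0$. If $h$ is holomorphic and $h|_{\tilde X}\neq0$, restricting $\dv h$ to $Y_1$ at a general point of $F$ gives
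\begin{equation}\label{restrict}
\nu_0(h|_{\tilde X})-\nu(h)\in\bZ_{\ge0}.
\end{equation}

\begin{thm}\label{surface}
There are $f$ and $w_0$ as in Theorem~\ref{main} and an isomorphism $\tilde X\cong(f=0)\subset\bC^3$, with $\mu_n$ acting by $\frac1n(1,-1,a)$, such that $\nu_0(h)$ is the least $w_0$-weight of a nonzero homogeneous component of $h$, for every nonzero semi-invariant $h\in\cO_{\tilde X}$.
\end{thm}

\begin{proof}
Write $X=\bC^2/\Gamma$, so that $\tilde X=\bC^2/(\Gamma\cap SL_2)$. Let $Z\to\bC^2$ be the normalisation of $Y_1$ in the cover $\bC^2\to X$, and let $C\subset Z$ be the reduced fibre over $0$. The map $Z\to Y_1$ is \'etale off $F$, so $K_Z+C$ is the pullback of $K_{Y_1}+F$. Thus $(Z,C)$ is plt, and the connected curve $C$ is irreducible. The valuation $\ord_C$ is $\Gamma$-invariant, and $\nu_0$ is a multiple of its restriction. We show that it is monomial.

The minimal resolution of $Z$ is obtained from $\bC^2$ by blowing up points $p_1,\dots,p_l$, with exceptional curves $C_1,\dots,C_l$. Only $C$ can be a $(-1)$-curve on it, so $C=C_l$ and $p_{i+1}\in C_i$ for all $i<l$. The $p_i$ are the successive centres of $\ord_C$, so $\Gamma$ fixes them. If $p_i$ were a node of the exceptional locus and $p_{i+1}$ were not, then $C_i$ would meet three other curves, contrary to (F5). So for some $j$ the nodes among the centres are exactly $p_{j+1},\dots,p_l$.

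Suppose $l\ge2$, so that $j\ge2$. Linearising $\Gamma$ at $p_j$, we find an invariant smooth curve germ through $p_j$ transverse to $C_{j-1}$. Its image in $\bC^2$ is smooth, since none of $p_2,\dots,p_j$ is a node. By averaging, the image is $(v=0)$ for coordinates $u,v$ on which $\Gamma$ acts diagonally. In these coordinates every $p_i$ is a torus fixed point, so $\ord_C$ is monomial. If $l=1$, then $\ord_C$ is monomial with equal weights in any linear coordinates, and we choose these to diagonalise $\Gamma$ if it is abelian.

Now apply Theorem~\ref{ksb}. If $\Gamma$ is abelian, it is $\frac1{kn^2}(1,kna-1)$ after possibly exchanging $u$ and $v$. We take $x=u^{kn}$, $y=v^{kn}$, $z=uv$, which gives $f=xy-z^{kn}$ and the stated action. Otherwise $\Gamma\subset SL_2$, $n=1$, and $u,v$ have equal weights. We then take for $x,y,z$ the classical homogeneous generators of $\bC[u,v]^\Gamma$, whose relation is the polynomial $f$ of type $D$ or $E$ \cite{Kl}.

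In both cases $x,y,z$ are homogeneous for the weights of $u,v$. Hence $f$ is homogeneous for $w_0=(\nu_0(x),\nu_0(y),\nu_0(z))$, and $\nu_0$ has the stated form. The weights of the $\mu_n$-invariant monomials are the values of $\ord_F$ on $\cO_X\setminus\{0\}$, so they generate the group $\bZ$. This says that $w_0$ is a primitive vector of $N$. In types $D$ and $E$, the only positive primitive vector making $f$ homogeneous is the listed one.
\end{proof}

In particular $X$ is the vertex of a weighted cone and, as $-F$ is relatively ample, $Y_1$ is the weighted blowup of the vertex. So there is a retraction
$$r\colon Y_1\to F$$
whose fibres are the closures of the $\bC^*$-orbits.

The next result gives the first part of Theorem~\ref{main}.

\begin{thm}\label{extend}
The coordinates of Theorem~\ref{surface} lift to $\tilde{\cX}$ so that $\cX=(f+tg=0)\subset\frac1n(1,-1,a,0)$, with $g$ invariant and $w(tg)\ge w(f)$, and so that $\pi$ is the weighted blowup with weights $w=(w_0,1)$.
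\end{thm}

\begin{proof}
By Lemma~\ref{count} below, $x,y,z$ lift to semi-invariants on $\tilde{\cX}$ on which $\nu$ takes the values $w_0$. Also $\nu(t)=1$. These four functions generate the maximal ideal of $\cO_{\tilde{\cX}}$, so they embed $\cX$ in $\frac1n(1,-1,a,0)$. Put
$$I_d=J_d\cO_{\cX},\qquad \fa_d=\{h\in\cO_{\cX}:\nu(h)\ge d\}=\pi_*\cO_{\cY}(-dE).$$
Then $I_d\subset\fa_d$, with equality for $d=0$. Let $h\in\fa_d$, and write $h|_X$ as an invariant power series in $x,y,z$. By \eqref{restrict} and Theorem~\ref{surface}, its homogeneous components of weight less than $d$ vanish on $X$ and can be dropped. So $h=h'+th''$ with $h'\in I_d$, and necessarily $h''\in\fa_{d-1}$. Thus
$$\fa_d=I_d+t\,\fa_{d-1},$$
and $\fa_d=I_d$ by induction. Since $-E$ is $\pi$-ample, $\cY=\Proj\bigoplus\fa_d$ is the weighted blowup.

The function $f(x,y,z)$ lies in $\fa_{w(f)}$ and vanishes on $X$. It therefore equals $-tg$ with $g\in\fa_{w(f)-1}=I_{w(f)-1}$, and we represent $g$ by a series in $J_{w(f)-1}$. The hypersurface $(f+tg=0)\subset\bC^4$ is reduced and irreducible because $f$ is irreducible. It contains $\tilde{\cX}$, so it equals $\tilde{\cX}$.
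\end{proof}

\begin{lem}\label{count}
Let $\bar h\in\cO_{\tilde X}$ be a nonzero homogeneous semi-invariant of weight $d\in\bQ$. Then $\bar h$ lifts to a semi-invariant $h\in\cO_{\tilde{\cX}}$ with $\nu(h)=d$.
\end{lem}

\begin{proof}
Let $M\subset\cO_{\tilde{\cX}}$ and $\bar M=M/tM\subset\cO_{\tilde X}$ be the eigenspaces for the character of $\bar h$. For $i\in d+\bZ$, let $M_i$ and $\bar M_i$ be the subspaces defined by $\nu\ge i$ and $\nu_0\ge i$. They are all of $M$ and $\bar M$ when $i\le0$. By \eqref{restrict}, the image $\im M_d$ of $M_d$ in $\bar M$ lies in $\bar M_d$, and it suffices to prove that it equals $\bar M_d$.

Choose any lift $h_0\in M$ of $\bar h$, and put $L_i=\dv h_0-iE$. This divisor is $\bQ$-Cartier, and it is integral by \eqref{restrict}. We have
$$L_i-E=L_{i+1},\qquad L_i-Y_1\sim L_{i-1}.$$
As $\cY$ is smooth at the generic point of $F$, there is a divisor $L_i'\sim L_i$ whose support does not contain $F$. For $V=\cY,E,Y_1$ or $F$, let $H^0(V,L_i)$ be the space of meromorphic functions $\phi$ on $V$ with $\dv\phi+L_i'|_V\ge0$. Here $L_i'|_F$ may have fractional coefficients. A different choice of $L_i'$ multiplies these spaces by a function which is a unit at the generic point of $F$. Division by $h_0$ and $\bar h$ gives $M_i\cong H^0(\cY,L_i)$ and $\bar M_i\cong H^0(Y_1,L_i)$.

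Restriction from $\cY$ to $E$, from $E$ to $F$, and from $Y_1$ to $F$ gives, by Proposition~\ref{setup}, three exact sequences:
\begin{gather}
0\to M_{i+1}\to M_i\to H^0(E,L_i),\label{s1}\\
0\to H^0(E,L_{i-1})\to H^0(E,L_i)\to H^0(F,L_i),\label{s2}\\
0\to\bar M_{i+1}\to\bar M_i\to H^0(F,L_i)\to0.\label{s3}
\end{gather}
Only the surjectivity in \eqref{s3} needs proof. Let $\sigma$ be an invariant Laurent monomial in $x,y,z$ of weight $1$. On $Y_1$ we may represent $L_i$ by $L=\dv(\bar h\sigma^{i-d})-iF$, which is supported on fibres of $r$. Suppose that $\dv\phi+L|_F\ge0$ on $F$. Then $\dv(r^*\phi)+L$ is supported on fibres of $r$ and has effective restriction to $F$. The fibres are irreducible and disjoint, and each meets $F$, so this divisor is effective. Thus $r^*\phi$ extends $\phi$.

We now count. For $i<0$ we have $H^0(E,L_i)=0$, because $-L_i$ is ample on $E$. By \eqref{s1}, each $M/M_i$ is finite dimensional. Since $\nu(t)=1$, multiplication by $t$ embeds $M/M_{d-1}$ in $M/M_d$, with cokernel $\bar M/\im M_d$. Using this, and then \eqref{s1}, \eqref{s2} and \eqref{s3} in turn, we get
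\begin{align*}
\dim\bar M/\im M_d=\dim M_{d-1}/M_d&\le h^0(E,L_{d-1})\\
&\le\sum_{i<d}h^0(F,L_i)=\dim\bar M/\bar M_d.
\end{align*}
Hence $\im M_d=\bar M_d$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{main}]
We use the following observation three times.
\begin{quote}
$(*)$ Let $V\subset\bC^4$ be a hypersurface with $\mu_n$-invariant equation whose section $S=(t=0)$ is a klt surface. Then, near $S$, the 3-fold $V$ is normal, and both $(V,S)$ and its quotient by $\mu_n$ are plt.
\end{quote}
Indeed, a variety is normal along a normal Cartier divisor, and $\mu_n$ acts freely off the $t$-axis, so (F3) and (F4) apply. The surface $(f=0)$ is Du Val or smooth, so $(*)$ shows at once that $(\cX,X)$ is plt.

Put $\lambda=w(f)$, and let $\Phi$ be the part of $f+tg$ of weight $\lambda$. Then $\Phi|_{t=0}=f$, so $\Phi$ is irreducible. The exceptional locus $E$ is the image of the punctured cone $(\Phi=0)\setminus\{0\}$, so it is a prime divisor. Define $Y_1$ and $F$ as before. We show that $\cY$ is normal and $(\cY,Y)$ is dlt. Away from $E$ this is already known. Write $w_0=(w_1,w_2,w_3)$.

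\emph{Along $E\setminus F$.} Since $N\oplus\bZ=N\oplus\bZ w$, the $t$-chart of $\cY$ is
$$\bigl(t^{-\lambda}(f+tg)(t^{w_1}x,t^{w_2}y,t^{w_3}z,t)=0\bigr)\subset\tfrac1n(1,-1,a,0).$$
Before taking the quotient, its special fibre is $S=(\Phi(x,y,z,1)=0)$. By $(*)$, the cone $(\Phi=0)$ is klt near its vertex, and so everywhere by rescaling. Along $t=1$ this cone is locally the product of $S$ and a disc. So $S$ is klt, and $(*)$ shows that $(\cY,Y)$ is plt in this chart.

\emph{Along $F$.} We treat the $x$-chart; the same argument applies to the $y$- and $z$-charts. Substitute $(x,y,z,t)=(s^{w_1},s^{w_2}y',s^{w_3}z',s\tau)$. As $w(tg)\ge\lambda$, the chart is the quotient of a hypersurface
$$f(1,y',z')+\tau g'(s,y',z',\tau)=0,$$
with $g'$ holomorphic, by a finite abelian group. The surface $(f=0)$ is smooth off the origin, so the curve $(f(1,y',z')=0)$ is smooth by Euler's identity. Hence the hypersurface is smooth along the curve $(s=\tau=0)$, and $s,\tau$ are part of a coordinate system there.

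Let $e_1,\dots,e_4$ be the coordinate vectors. The cone $\langle e_2,e_3,e_4\rangle$ is nonsingular in $N\oplus\bZ$, because $\mu_n$ acts freely off the $t$-axis. So is $\langle w,e_4\rangle$, because $w_0$ is primitive. The group of the chart therefore acts freely where $s\ne0$, and also where $y'z'\ne0$. The latter locus contains all but finitely many points of the curve $(s=\tau=0)$.

So near $F$ the pair $(\cY,Y)$ is a quotient of a smooth 3-fold with boundary $(s\tau=0)$, by an action which is free in codimension one and at general points of the double curve. By (F4), a divisor with discrepancy $\le-1$ has centre $E$, $Y_1$ or $F$. The pair has simple normal crossings at the generic point of each of these, so it is dlt.

It follows that $\cY$ is terminal. Indeed, its singular locus lies in $Y$, so a divisor $G$ centred in the singular locus satisfies
$$a(G,\cY)=a(G,\cY,Y)+\ord_G t>-1+1=0.$$
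The same argument applies to $\cX$. Therefore $K_{\cY}=\pi^*K_{\cX}+cE$ with $c>0$. Since $-E$ is $\pi$-ample by the construction of the blowup, so is $-K_{\cY}$. Finally, if $\cX$ is $\bQ$-factorial at $P$, every Cartier divisor $D$ on $\cY$ differs from $\pi^*\pi_*D$ by a multiple of $E$, so $\rho(\cY/\cX)=1$.
\end{proof}

\section{Examples}

We illustrate Lemma~\ref{count} in indices $1$ and $2$.

\begin{ex}
Let $\cX=(xy-z^2+t^4=0)\subset\bC^4$ and $w=(1,3,2,1)$. The functions $z$ and $z+t$ have the same restriction to $X$, but $\nu(z)=2$ and $\nu(z+t)=1$. So the choice of lift matters. For $d=3$, the space $M_2/M_3$ has basis $t^2,tx,x^2,z$, and $\bar M/\bar M_3$ has basis $1,x,x^2,z$. Once the coordinates are known, the equality of dimensions is explained by setting $t=1$.
\end{ex}

\begin{ex}
Let $\cX=(xy-z^2+t=0)\subset\frac12(1,1,1,0)$ and $w_0=\frac12(1,1,1)$. Then $\cX\cong\frac12(1,1,1)$ and $X\cong\frac14(1,1)$. The divisor $E$ is $\bP^2$, and $F$ is a conic, with self-intersection $4$ on $E$ and $-4$ on $Y_1$. For the nontrivial character and $i=\frac12,\frac32,\dots$ we have $L_i|_E\cong\cO_{\bP^2}(2i)$ and $\deg L_i|_F=4i$. The count in the lemma becomes
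$$\binom{2i+2}{2}=3+7+\dots+(4i+1).$$
\end{ex}

\end{document}
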